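\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Kum}{Kum}

\begin{document}

\title[Multiplicative decomposition for generalized Kummer type]{Multiplicative decomposition theorem for hyper-K\"ahler varieties of generalized Kummer type}
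\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following Voisin's theorem on K3 surfaces, it is conjectured that Deligne's decomposition for a smooth projective family of hyper-K\"ahler varieties can be made compatible with cup-products over a dense open subset of the base. We prove this for all families of generalized Kummer type of dimension $2n$, with any polarization, when $n+1$ is prime or $n=3$. For every $n$, we prove it for the quotient of the family by its finite group of translations. The main ingredient is a rigidity property of the cohomology ring, which we deduce from the multiplicative McKay correspondence for Hilbert schemes of abelian surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi\colon\cX\to B$ be a smooth projective morphism of complex algebraic varieties. By a classical theorem of Deligne \cite{De}, there is an isomorphism
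\begin{equation}\label{eqn:Deligne}
\bigoplus_i R^i\pi_*\Q[-i]\xrightarrow{\ \simeq\ } R\pi_*\Q
\end{equation}
in the derived category of sheaves on $B$ which induces the identity on cohomology sheaves. Such an isomorphism is called a \emph{decomposition}. Both sides carry a cup-product, and the decomposition is called \emph{multiplicative} if it is an isomorphism of algebra objects. In that case the cohomology ring of $\cX$ is isomorphic to the bigraded ring $\bigoplus H^p(B,R^q\pi_*\Q)$.

Multiplicative decompositions exist for abelian schemes by Deninger--Murre \cite{DM}. Voisin \cite{Vo} showed that in general they do not exist, even after shrinking the base. She also proved that they do exist after shrinking for K3 surfaces and for Calabi--Yau hypersurfaces. Her theorem and Beauville's splitting principle for Chow rings \cite{Be07} lead to the following statement.

\begin{conj}[Multiplicative decomposition, cf.\ \cite{Vo}, \cite{FTV}]\label{conj:main}
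Let $\pi\colon \cX\to B$ be a smooth projective family of hyper-K\"ahler varieties. Then $R\pi_*\Q$ has a multiplicative decomposition over a dense Zariski open subset of $B$.
\end{conj}

The usual approach is to construct a multiplicative Chow--K\"unneth decomposition, in the sense of Shen--Vial \cite{SV}, from an explicit description of the generic fibre. This was done by Vial \cite{Vi} for Hilbert schemes of K3 surfaces and by Fu--Tian--Vial \cite{FTV} for the generalized Kummer varieties $K_n(A)$ of abelian surfaces.

A hyper-K\"ahler variety is of \emph{$\Kum^n$-type} if it is a deformation of $K_n(A)$, where $n\geq 2$. The polarized moduli spaces have dimension four, and the varieties $K_n(A)$ lie in a countable union of hypersurfaces. So the method of \cite{FTV} does not reach the general member. Algebraic cycles on the general member are now well understood modulo homological equivalence (\cite{Ma}, \cite{Fo}, \cite{FF2}), and Floccari--Fu \cite{FF1} proved Beauville's weak splitting conjecture, on products of divisors, for $n=3$. These results do not give Conjecture \ref{conj:main}.

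Every variety of $\Kum^n$-type has a canonical group of \emph{translations} $\Gamma\simeq(\Z/(n+1))^4$, which acts fibrewise on any family (\S\ref{subsect:Kummer}). Our main result is the following.

\begin{thm}[Multiplicative decomposition for generalized Kummer type]\label{thm:main}
Let $\pi\colon\cX\to B$ be any smooth projective family of varieties of $\Kum^n$-type, and let $\bar\pi\colon\cX/\Gamma\to B$ be its quotient by the translations.
\begin{enumerate}[$(i)$]
\item For every $n\geq 2$, the complex $R\bar\pi_*\Q$ has a multiplicative decomposition over a dense Zariski open subset of $B$.
\item If $n+1$ is prime or $n=3$, then so has $R\pi_*\Q$. In other words, Conjecture \ref{conj:main} holds for these deformation types.
\end{enumerate}
\end{thm}

When $n+1\geq 6$ is composite we prove only $(i)$; we do not settle Conjecture \ref{conj:main} for the part of the cohomology on which $\Gamma$ acts non-trivially.

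We regard the product on $R\pi_*\Q$ as a deformation of the cohomology ring of a fibre, with parameters in the cohomology of the base. A related obstruction theory for mixed Hodge structures is studied by Magalh\~aes \cite{Mag}. On the moduli space, the parameters of degree two are removed by the theorem of Bergeron, Li, Millson and Moeglin on special cycles, much as in the work of Bergeron--Li \cite{BL} on the Franchetta conjecture. Degree four is the middle degree of the moduli space, where that theorem does not apply. There we use the following result.

\begin{thm}[Rigidity]\label{thm:rigid}
Let $X$ be of $\Kum^n$-type. Every commutative Hochschild $2$-cocycle of degree $-4$ on the algebra $H^*(X,\C)^\Gamma$ is a coboundary.
\end{thm}

Theorem \ref{thm:rigid} is proved by a computation in the orbifold cohomology ring of a symmetric power. The use of the hard Lefschetz theorem against operators of negative degree goes back to Blanchard \cite{Bl} and Deligne \cite{De}. The idea of generating all multiplication operators from a few of them by commutators is due to Lehn \cite{Le}; it is combined with an $\mathfrak{sl}_2$-action by Hausel--Mellit--Minets--Schiffmann \cite{HMMS}.

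After the preliminaries of \S\ref{sect:prelim}, we prove Theorem \ref{thm:rigid} and part $(i)$ in \S\ref{sect:quotient}. Part $(ii)$ also needs algebraic cycles on the fibres and is proved in \S\ref{sect:full}.

\medskip
\noindent\textbf{Convention:} Bases of families are smooth, irreducible and quasi-projective over $\C$. To \emph{shrink} means to pass to a dense Zariski open subset. The words \emph{commutative}, \emph{commute} and \emph{symmetric} are understood in the graded sense. We write $L_a$ for the multiplication by $a$, and we put $N:=n+1$.

\section{Families of generalized Kummer type}\label{sect:prelim}

\subsection{Change of base}
Let $\cA$ be $R\pi_*\Q$ or $R\bar\pi_*\Q$, with cohomology sheaves $\cH^i$. We call $\cA$ \emph{generically split} if it has a multiplicative decomposition after shrinking the base.

\begin{lemma}\label{lemma:basechange}
Let $f\colon B'\to B$ be a morphism.
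\begin{enumerate}[$(i)$]
\item If $f$ is \'etale and $f^*\cA$ is generically split, then so is $\cA$.
\item If $\cA$ is generically split, then so is $f^*\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ We may assume that $f$ is a Galois covering and that $f^*\cA$ has a multiplicative decomposition. The operator acting by $i$ on the $i$-th summand is a derivation of $f^*\cA$. Its average under the Galois group descends to a derivation $e$ of $\cA$ which acts by $i$ on $\cH^i$. In any decomposition, $e$ is a triangular matrix with distinct scalars on the diagonal. After a unipotent change of decomposition, $e$ is diagonal. The component $\cH^i[-i]\otimes\cH^j[-j]\to\cH^k[-k]$ of the product is then killed by $i+j-k$, so the new decomposition is multiplicative.

$(ii)$ It suffices to treat the inclusion of a subvariety. Near its generic point, we can join it to $B$ by a flag of smooth subvarieties. This reduces us to a smooth divisor $Z\subset B$ with trivial normal bundle, such that $\cA$ has a multiplicative decomposition on $B\setminus Z$. Using a tubular neighbourhood, the inclusion of $Z$ is homotopic to a continuous map $Z\to B\setminus Z$. The family is a topological fibre bundle, so its pull-backs by these two maps are isomorphic.
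\end{proof}

\subsection{The cohomology of the fibres}\label{subsect:Kummer}
Let $X$ be of $\Kum^n$-type and let $H:=H^*(X,\C)$. We have $H^1=0$ and $\dim H^2=7$. We recall the following facts.

\begin{enumerate}[$(1^\circ)$]
\item The group $\Aut_0$ of automorphisms acting trivially on $H^2$ is locally constant in families \cite{HT}. It equals $\Gamma\rtimes\langle\iota\rangle$, where on $K_n(A)$ the group $\Gamma=A[N]$ acts by translations and $\iota$ is induced by $-1$ \cite{BNS}.

\item The Looijenga--Lunts--Verbitsky algebra $\g=\g_{-2}\oplus\g_0\oplus\g_2\simeq\so_9(\C)$ acts on $H$ and commutes with $\Aut_0$ (\cite{LL}, \cite{Ve}). Here $\g_2=\{L_x\mid x\in H^2\}$, and $\g_0$ is spanned by the degree operator and by $\so(H^2)$. The latter acts by derivations and contains the operator acting by $p-q$ on $H^{p,q}$. As $\so(H^2)$-modules, $H^3$ is the spin representation and $\g_{-2}\simeq H^2$. The dual Lefschetz operator $\Lambda_h$ of an ample class $h$ corresponds to a non-zero multiple of $h$. The contraction with the holomorphic Poisson bivector also lies in $\g_{-2}$.

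\item The \'etale $\Gamma$-covering $K_n(A)\times A\to A^{[N]}$ gives an isomorphism of bigraded algebras
\begin{equation}\label{eqn:Hilb}
\HH:=H^*(A^{[N]},\C)\simeq H^*(K_n(A),\C)^\Gamma\otimes H^*(A,\C).
\end{equation}
The involution $\iota$ acts by $(-1)^k$ in degree $k$ on $\HH$ (see \eqref{eqn:McKay} below), hence on $H^\Gamma$.
\end{enumerate}

\subsection{The moduli space}\label{subsect:moduli}
Let $M$ be a connected component of the moduli space of polarized varieties $(X,h)$ of $\Kum^n$-type with a full level structure of sufficiently high level, as in \cite[\S\S3.4--3.6]{BL}. It is a smooth quasi-projective fourfold, and it carries a universal family on which $\Aut_0$ acts. The period map is an open immersion of $M$ into a connected Shimura variety $Y$ for the group $\SO(h^\perp)$, which has signature $(2,4)$. The sheaves $R^i\pi_*\Q$ are restrictions of automorphic local systems on $Y$.

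After an \'etale base change, any family as in Theorem \ref{thm:main} is pulled back from such an $M$. By Lemma \ref{lemma:basechange}, \emph{it suffices to prove Theorem \ref{thm:main} for the universal family over $M$.}

\begin{prop}\label{prop:degree2}
Let $E$ be the variation of Hodge structures of weight $0$ on $Y$ attached to a rational representation of $\SO(h^\perp)$, and let $U\subset Y$ be a dense Zariski open subset. Then every rational class in $W_2\cap F^1\subset H^2(U,E_\C)$ vanishes after shrinking $U$.
\end{prop}
\begin{proof}
The weights of $H^2(U,E)$ are at least $2$, and $W_2$ is the image of the intersection cohomology of the Baily--Borel compactification of $Y$ \cite{Sa}. This intersection cohomology is the $L^2$-cohomology (\cite{Lo}, \cite{SS}). In degree $2$ it also equals $H^2(Y,E)$, since the boundary has codimension at least $3$. By the classification of Vogan--Zuckerman \cite{VZ} for $\SO(2,4)$, it is the sum of the following three parts.
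\begin{itemize}
\item The trivial representation contributes the products of the class of the Hodge line bundle with flat sections of $E$.
\item The second part comes from the representations $A_{\mathfrak q}(\lambda)$ with Levi subgroup $\SO(2)\times\SO(2,2)$. Modulo the first part, it lies in the span of the classes of special divisors with coefficients in $E$. This is the case $r=1$, $b=4$ of the surjectivity theorem for special cycles of codimension $r<(b+1)/3$ on Shimura varieties of type $(2,b)$; see \cite{BMM}, \cite{BLMM} and \cite[\S\S5--6]{BL}.
\item The representations with Levi subgroup $\mathrm U(1,2)$ contribute closed holomorphic $2$-forms with values in the last non-zero step of the Hodge filtration of an irreducible summand of $E_\C$, and their conjugates \cite{Zu}. By Koecher's principle, the holomorphic ones extend with logarithmic poles to a toroidal compactification. So their classes lie in $F^2$.
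\end{itemize}
The first two parts vanish after shrinking $U$. The pure Hodge structure $W_2H^2(U,E)$ is then spanned by $F^2$ and its conjugate, so it has no component of type $(1,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: quotient case}\label{sect:quotient}

Let $R$ be $H$ or $H^\Gamma$. By a \emph{cocycle} on $R$ we mean a symmetric bilinear map $\phi\colon R\times R\to R$ of degree $-4$ such that
\begin{equation}\label{eqn:cocycle}
a\,\phi(b,c)-\phi(ab,c)+\phi(a,bc)-\phi(a,b)\,c=0.
\end{equation}
The \emph{coboundary} of an operator $f$ of degree $-4$ is $\partial f(a,b):=af(b)-f(ab)+f(a)b$. Write $D_a:=\phi(a,-)$. We have $\phi(1,1)=0$ for degree reasons, hence $D_1=0$. Antisymmetrizing \eqref{eqn:cocycle} in $a$ and $b$ gives
\begin{equation}\label{eqn:DL}
[L_a,D_b]+[D_a,L_b]=0.
\end{equation}
We call $\phi$ \emph{normalized} if $D_x=0$ for all $x\in H^2$.

\subsection{Hyper-K\"ahler side}
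We first reduce the problem to normalized cocycles.

\begin{lemma}\label{lemma:Kostant}
Every cocycle on $R$ is the sum of a coboundary and a normalized cocycle.
\end{lemma}
\begin{proof}
By \eqref{eqn:DL}, the map $L_x\mapsto D_x$ is a Lie algebra $1$-cocycle of degree $-4$ of $\g_2$ with values in the $\g$-module $\End(R)$. Let $V$ be an irreducible $\g$-module with highest weight $\nu_0\geq\nu_1\geq\nu_2\geq\nu_3\geq0$, where the degree is twice the first coordinate. By Kostant's theorem \cite{Ko}, $H^1(\g_2,V)$ is the irreducible $\g_0$-module with highest weight $(\nu_1-1,\nu_0+1,\nu_2,\nu_3)$. It is therefore concentrated in degree $2\nu_1-2\geq-2$. So $D_x=[L_x,f]$ for some $f$ of degree $-4$. Since $f(x)=0$, the cocycle $\phi-\partial f$ is normalized.
\end{proof}

Let $\cA$ be $R\pi_*\Q$ or $R\bar\pi_*\Q=(R\pi_*\Q)^\Gamma$ for the universal family, according as $R=H$ or $R=H^\Gamma$. Put $\cH:=\bigoplus\cH^i$. Given a decomposition over $U\subset M$, we write the product of $\cA$ as $\mu=\sum_{s\geq0}\mu_s$. Here $\mu_0$ is the fibrewise product, and $\mu_s$ lies in $H^s(U,-)$ with coefficients in the bilinear maps $\cH\times\cH\to\cH$ of degree $-s$. In the same way, the triple product followed by the trace $\cA\to\Q[-4n]$ is a sum $\sum T_s$. The class $T_s$ lies in $H^s(U,-)$ with coefficients in the symmetric trilinear forms on $\cH$ of total degree $4n+s$.

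All these local systems are semisimple, by Deligne's theorem. Hence $H^s(U,-)$ commutes with kernels and images of morphisms between them. This lets us apply statements of linear algebra on one fibre to the classes $\mu_s$ and $T_s$.

\begin{prop}\label{prop:reduction}
Assume that $R$ has no non-zero $\Aut_0$-invariant symmetric trilinear form of odd total degree. Then, over a dense open subset $U\subset M$, there is a $\Gamma$-equivariant decomposition of $\cA$ for which
\[
\mu=\mu_0+\mu_4,\qquad \mu_4\in H^4(U,\cZ),
\]
where $\cZ$ is the local system of normalized $\Gamma$-invariant cocycles.
\end{prop}
\begin{proof}
Take $U$ affine. Then $H^s(U,-)=0$ for $s>4$. Choose a decomposition in the derived category of mixed Hodge modules \cite{Sa}, and make it $\Aut_0$-equivariant by averaging. By assumption, $T_1=T_3=0$. The product and the trace are morphisms in that category, so $T_2$ is a class as in Proposition \ref{prop:degree2}. After shrinking, $T_2=0$.

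Let $s\geq1$ and suppose that $\mu_1=\dots=\mu_{s-1}=0$. Then
\begin{equation}\label{eqn:T}
T_s(a,b,c)=\int\mu_s(a,b)\,c+\int\mu_s(ab,c).
\end{equation}
If $T_s=0$, putting $a=1$ shows that the last term vanishes identically. Poincar\'e duality then gives $\mu_s=0$. Hence $\mu=\mu_0+\mu_4$.

Since $\mu$ is associative, commutative and $\Gamma$-equivariant, $\mu_4$ has coefficients in the $\Gamma$-invariant cocycles. Let $f$ be a class in $H^4(U,-)$ with coefficients in the $\Gamma$-invariant operators of degree $-4$. Composing the decomposition with $1+f$ replaces $\mu_4$ by $\mu_4+\partial f$. We conclude by Lemma \ref{lemma:Kostant}.
\end{proof}

\subsection{Orbifold side}
The aim of this subsection is the following statement about the algebra $\HH=H^*(A^{[N]},\C)$.

\begin{prop}\label{prop:commutant}
Let $d\geq3$, and let $D$ be an operator of degree $d-4$ on $\HH$. If $D$ commutes with $L_b$ for all $b$ of degree less than $d$, then $D$ commutes with $L_b$ for all $b\in\HH$.
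\end{prop}

We use the multiplicative McKay correspondence of Lehn--Sorger \cite{LS} and Fantechi--G\"ottsche \cite{FG}, whose motivic form is proved in \cite{FTV}. It is an isomorphism of bigraded $\C$-algebras
\begin{equation}\label{eqn:McKay}
\HH\simeq\OO^{\mathfrak S_N},\qquad \OO:=\bigoplus_{g\in\mathfrak S_N}H^*\big((A^N)^g,\C\big)\cdot g,
\end{equation}
where $\OO$ carries the orbifold product. Here $(A^N)^g=A^{O(g)}$, where $O(g)$ is the set of orbits of $g$, and both Hodge indices of this summand are shifted by $N-|O(g)|$. On the summand $g=1$, the isomorphism is the pull-back by the Hilbert--Chow morphism.

For $I\subset\{1,\dots,N\}$, let $\OO_I\subset\OO$ be the subalgebra spanned by the elements whose permutation is supported on $I$ and whose class is pulled back from $A^I$. For a cycle $c$, possibly of length one, and $\alpha\in H^*(A,\C)$, write $\alpha c$ for the element with the class $\alpha$ on the orbit of $c$ and the class $1$ on all other orbits. We need only three properties of the orbifold product.
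\begin{itemize}
\item $\OO_I\cdot\OO_J\subset\OO_{I\cup J}$.
\item If $I\cap J=\emptyset$, this product is the exterior product.
\item If two cycles $c,c'$ have exactly one point in common, then $(\alpha c)(\beta c')=(\alpha\beta)\,cc'$. Indeed, their fixed loci meet transversally along that of $cc'$, and the obstruction bundle is zero.
\end{itemize}

Let $\Fil_m\subset\HH$ be the space of invariants in $\sum_{|I|\leq m}\OO_I$. For $1\leq m\leq N$, put
\[
P_m(\alpha):=\sum_{c\text{ an $m$-cycle}}\alpha c\ \in\Fil_m .
\]
If $\alpha$ has type $(p,q)$, then $P_m(\alpha)$ has type $(p+m-1,q+m-1)$. Modulo $\Fil_{l_1+\dots+l_k-1}$, the product $P_{l_1}(\alpha_1)\cdots P_{l_k}(\alpha_k)$ is the sum of its terms with disjoint cycles. These sums, for $l_1+\dots+l_k\leq m$, span $\Fil_m$. By induction on $m$, we obtain:
\begin{equation}\label{eqn:generation}
\Fil_m\text{ lies in the subalgebra generated by the }P_l(\alpha)\text{ with }l\leq m.
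\end{equation}

Let $u_1,u_2$ be a basis of $H^{1,0}(A)$ and put $\sigma:=u_1u_2$. Define $\Lambda_A$ on $H^*(A,\C)$ by $\Lambda_A(\sigma\beta)=\beta$ for $\beta\in H^{0,*}(A)$, and by $\Lambda_A=0$ on $H^{p,*}(A)$ for $p\leq1$. The class $P_1(\sigma)$ is that of a holomorphic symplectic form on $A^{[N]}$. On the summand of $g$, the operator $L:=L_{P_1(\sigma)}$ is $\sum_{o\in O(g)}|o|\,L_{\sigma}^{(o)}$, where the superscript indicates the factor on which an operator acts. On the same summand we put
\[
\Lambda:=\sum_{o\in O(g)}\frac1{|o|}\,\Lambda_A^{(o)}.
\]
Then $[L,\Lambda]$ acts by $p-N$ on $\HH^{p,q}$, so we get an $\mathfrak{sl}_2$-triple. The third member of a triple is determined by the other two. Hence $\Lambda$ is, up to a scalar, the contraction with the Poisson bivector on $\bigoplus H^q(A^{[N]},\Omega^p)$ (cf.\ \cite{Fuj}). In particular, \emph{$\Lambda$ is a differential operator of order at most two on $\HH$}.

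To avoid signs, we extend scalars to the Grassmann algebra on odd parameters $\epsilon_1,\epsilon_2,\eta_1,\eta_2$. For even elements $a,b$, put
\[
\{a,b\}:=\Lambda(ab)-\Lambda(a)b-a\Lambda(b).
\]
The order condition says that $[L_a,[L_b,\Lambda]]=L_{\{a,b\}}$.

\begin{lemma}\label{lemma:bracket}
We have $\{\Fil_m,\Fil_l\}\subset\Fil_{k}$, where $k:=m+l-1$. If $k\leq N$ and $\alpha,\beta$ are even, then
\[
\{P_m(\alpha),P_l(\beta)\}\equiv k\,P_k\Big(\frac{\Lambda_A(\alpha\beta)}{k}-\frac{\Lambda_A(\alpha)\,\beta}{m}-\frac{\alpha\,\Lambda_A(\beta)}{l}\Big)\pmod{\Fil_{k-1}}.
\]
\end{lemma}
\begin{proof}
The operator $\Lambda$ preserves each $\OO_I$, and it satisfies the Leibniz rule on products with disjoint supports. This gives the first assertion. In the second, the pairs of disjoint cycles contribute zero, and the pairs with at least two common points contribute to $\Fil_{k-1}$. On a given set of $k$ points, there are $k!$ pairs of an $m$-cycle and an $l$-cycle with exactly one common point. Their products run through the $(k-1)!$ cycles of length $k$, each of them $k$ times. The formula follows.
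\end{proof}

In particular, for $m=2$ and $l=1$,
\begin{equation}\label{eqn:13}
\{P_2(\epsilon_1u_1),P_1(\epsilon_2u_2\bar\sigma)\}=\pm\epsilon_1\epsilon_2\,P_2(\bar\sigma).
\end{equation}
This is an equality because $\Fil_1$ contains no class of type $(1,3)$.

Define a sum of iterated brackets recursively by $\tau(a):=a$ and
\[
\tau(a_1,\dots,a_r):=\sum_{i<j}\tau\big(\{a_i,a_j\},a_1,\dots,\widehat{a_i},\dots,\widehat{a_j},\dots,a_r\big).
\]

\begin{lemma}\label{lemma:trees}
Let $\gamma=u_I\bar u_J$ be a monomial, with $I,J\subset\{1,2\}$, and suppose that $P_m(\gamma)$ has type $(p,q)$ with $p,q\geq2$. Then there are $q$ even elements $a_1,\dots,a_q$, each of cohomological degree $3$ or $4$, such that
\[
\tau(a_1,\dots,a_q)\equiv \kappa\,P_m(\gamma)\pmod{\Fil_{m-1}},
\]
where $\kappa$ is a non-zero multiple of a non-zero monomial in the parameters.
\end{lemma}
\begin{proof}
Take the family which consists of:
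\begin{itemize}
\item $p-2$ copies of $P_2(\sigma)$;
\item the elements $P_1(\eta_j\bar u_j\sigma)$ for $j\in J$;
\item the element $P_2(\epsilon_iu_i)$ if $I=\{i\}$, and both $P_2(\epsilon_1u_1)$ and $P_2(\epsilon_2u_2)$ if $I=\emptyset$.
\end{itemize}
As $p=m-1+|I|$ and $q=m-1+|J|$, this family has $q$ members, and $m-1$ of them are of the form $P_2(\cdot)$.

For a non-empty subfamily $S$, let $m_S-1$ be the number of its members of the form $P_2(\cdot)$. Let $\omega_S$ be $\sigma$, $\epsilon_iu_i$ or $-\Lambda_A(\epsilon_1u_1\epsilon_2u_2)$, according as $S$ contains none, the $i$-th, or both of the elements $P_2(\epsilon_iu_i)$. Let $\alpha_S$ be the product of $\omega_S$ with those $\eta_j\bar u_j$ that occur in $S$. For disjoint $S,S'$, with $k:=m_{S\cup S'}=m_S+m_{S'}-1$, Lemma \ref{lemma:bracket} gives
\[
\{P_{m_S}(\alpha_S),P_{m_{S'}}(\alpha_{S'})\}\equiv-kc\,P_k(\alpha_{S\cup S'})\pmod{\Fil_{k-1}}.
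\]
Up to exchanging $S$ and $S'$, the number $c$ depends as follows on the holomorphic degrees of $(\omega_S,\omega_{S'})$:
\[
(2,2):\ \frac1{m_S}+\frac1{m_{S'}},\qquad (2,1):\ \frac1{m_S},\qquad (2,0):\ \frac1{m_S}-\frac1k,\qquad (1,1):\ \frac1k .
\]
In the third case $m_{S'}\geq3$, so $c>0$ in all cases. Thus, modulo $\Fil_{m-1}$, every iterated bracket in $\tau$ is a positive multiple of $(-1)^{q-1}P_m(\alpha_S)$, where $S$ is the whole family. No cancellation occurs, and $\alpha_S$ is $\gamma$ times a monomial in the parameters, up to sign.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:commutant}]
We may assume that $D$ is non-zero and bihomogeneous, of bidegree $(i,j)$ with $i+j=d-4$. It commutes with $L$, so it is a highest weight vector of weight $i$ in the $\mathfrak{sl}_2$-module $\End(\HH)$. Hence
\begin{equation}\label{eqn:nilp}
i\geq0\qquad\text{and}\qquad(\ad\Lambda)^{i+1}D=0.
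\end{equation}
By complex conjugation $j\geq0$, so $d\geq4$.

By \eqref{eqn:generation}, it suffices to show that $D$ commutes with the multiplication by each $P_m(\gamma)$, for $\gamma$ a monomial. Let $(p,q)$ be the type of this class and $e:=p+q$. We argue by induction on $e$, and then on $m$. So we may assume that $e\geq d$, and that $D$ commutes with all classes of degree less than $e$ and with the classes of degree $e$ in $\Fil_{m-1}$.

Suppose first that $p,q\geq2$. Since $p+q\geq i+j+4$, we have $q\geq i+2$ or $p\geq j+2$. After conjugating if necessary, we may assume that $q\geq i+2$. Take $a_1,\dots,a_q$ as in Lemma \ref{lemma:trees}. The bracket has degree $-2$ and each $a_k$ has degree at least $3$. So an iterated bracket of a proper subfamily has degree less than $e$, and $D$ commutes with it. Lemma \ref{lemma:operators}, proved at the end of this section, gives
\[
[L_{\tau(a_1,\dots,a_q)},D]=\ad L_{a_1}\cdots\ad L_{a_q}(\ad\Lambda)^{q-1}D .
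\]
The right-hand side vanishes by \eqref{eqn:nilp}. By Lemma \ref{lemma:trees}, $D$ commutes with $P_m(\gamma)$.

Suppose now that $\min(p,q)\leq1$. As $|p-q|\leq2$ and $e\geq4$, we have $d=e=4$ and $i=j=0$. Up to conjugation the class is $P_2(\bar\sigma)$. The operator $D$ commutes with $\Lambda$ and with the classes of degree $3$, so we conclude by \eqref{eqn:13}.
\end{proof}

\subsection{The multiplicative decomposition}

\begin{prop}\label{prop:vanishing}
Every normalized cocycle on $H^\Gamma$ is zero.
\end{prop}
\begin{proof}
The statement depends only on the ring $H^\Gamma$, so we take $X=K_n(A)$. We show that $D_a=0$ by induction on $d:=\deg a$. This holds for $d\leq2$. For $d\geq3$, equation \eqref{eqn:DL} and the induction hypothesis show that $D_a$ commutes with $L_b$ whenever $\deg b<d$. By \eqref{eqn:Hilb}, Proposition \ref{prop:commutant} applies to $D_a\otimes\mathrm{id}$. Hence $D_a$ commutes with all multiplications. It is therefore the multiplication by $D_a(1)=D_1(a)=0$.
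\end{proof}

Lemma \ref{lemma:Kostant} and Proposition \ref{prop:vanishing} together give Theorem \ref{thm:rigid}. Since $\iota$ acts on $H^\Gamma$ by the parity of the degree, Proposition \ref{prop:reduction} applies to $R=H^\Gamma$. Its local system $\cZ$ is zero by Proposition \ref{prop:vanishing}. Thus $\mu=\mu_0$, which proves Theorem \ref{thm:main}$(i)$. \hfill$\square$

\medskip
It remains to prove the identity of operators used above.

\begin{lemma}\label{lemma:operators}
Let $a_1,\dots,a_r$ be even elements. Suppose that $D$ commutes with the multiplication by every iterated bracket, possibly of length one, of a proper subfamily. Then
\[
\ad L_{a_1}\cdots\ad L_{a_r}(\ad\Lambda)^{r-1}D=[L_{\tau(a_1,\dots,a_r)},D].
\]
\end{lemma}
\begin{proof}
We use induction on $r$; the case $r=1$ is trivial. Put $\ell_i:=\ad L_{a_i}$ and $\lambda:=\ad\Lambda$. The $\ell_i$ commute with each other and $\Lambda$ has order at most two, so
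\[
\ell_1\cdots\ell_r\,\lambda=\lambda\prod_k\ell_k+\sum_i[\ell_i,\lambda]\prod_{k\neq i}\ell_k+\sum_{i<j}\ad L_{\{a_i,a_j\}}\prod_{k\neq i,j}\ell_k .
\]
Apply this to $\lambda^{r-2}D$. By induction, $\big(\prod_{k\neq i}\ell_k\big)\lambda^{r-2}D$ is the commutator of $D$ with a sum of iterated brackets of a proper subfamily, hence is zero. So the first two terms contribute nothing. In the last sum, the induction hypothesis applies to the family obtained by replacing $a_i,a_j$ with $\{a_i,a_j\}$. The result is the recursion which defines $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the case where $n+1$ is prime or $n=3$}\label{sect:full}

In this section $N$ is an odd prime or $N=4$.

\subsection{Cohomology side}
Write $H=\bigoplus_\chi H_\chi$ for the decomposition under the characters of $\Gamma$. Each $H_\chi$ is a $\g$-module. The description of $H^*(K_n(A))$ by G\"ottsche--Soergel \cite{GS} gives the following for $\chi\neq1$.
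\begin{itemize}
\item If $\chi$ has order $N$, then $H_\chi$ is a line $\C\theta_\chi$ in degree $2n$.
\item If $N=4$ and $\chi$ has order $2$, then $H_\chi$ has dimensions $1,7,1$ in degrees $4,6,8$, and is zero in the other degrees. So it is the standard representation of $\g$. It is generated over $\Sym H^2$ by a class $\theta_\chi$ of degree $4$, and its part of degree $8$ is spanned by $h^2\theta_\chi$.
\end{itemize}
The classes $\theta_\chi$ are killed by $\so(H^2)$. Their span is defined over $\Q$, so it is spanned by Hodge classes.

\begin{lemma}\label{lemma:odd}
The algebra $H$ has no non-zero $\Aut_0$-invariant symmetric trilinear form of odd total degree.
\end{lemma}
\begin{proof}
Let $t$ be such a form. All odd classes are $\Gamma$-invariant, so it suffices to consider $t(a,b,c)$ with $a$ odd, $b\in H_\chi$ and $c\in H_{\chi^{-1}}$. For $\chi=1$ this vanishes, because $\iota$ acts on $H^\Gamma$ by the parity. If $\chi$ has order $N$, then $\iota\theta_\chi$ spans $H_{\chi^{-1}}$, and
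\[
t(a,\theta_\chi,\iota\theta_\chi)=t(-a,\iota\theta_\chi,\theta_\chi)=-t(a,\theta_\chi,\iota\theta_\chi).
\]
If $\chi$ has order $2$, then $\iota$ acts on the irreducible module $H_\chi$ by a sign, and again $t(a,b,c)=-t(a,b,c)$.
\end{proof}

\begin{lemma}\label{lemma:determined}
Let $\phi$ be a normalized $\Gamma$-invariant cocycle on $H$, and put $t(a,b,c):=\int\phi(a,b)\,c$. Then $\int\phi(a,b)=0$ for all $a,b$. Moreover, $\phi$ is determined by the following data, in which $\chi,\chi',\chi''$ are non-trivial and $k$ is fixed by the degrees:
\begin{enumerate}[$(a)$]
\item the numbers $t(\theta_\chi,\theta_{\chi'},h^k\theta_{\chi''})$;
\item the linear forms $a\mapsto t(a,\theta_\chi,h^k\theta_{\chi^{-1}})$ on $(H^4)^\Gamma/\Sym^2H^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqn:cocycle}, a normalized cocycle is bilinear over $\Sym H^2$. The form $\int\phi(a,b)$ therefore corresponds, by Poincar\'e duality, to an operator of degree $-4$ which commutes with $L_h$. Such an operator is zero by the hard Lefschetz theorem. Integrating \eqref{eqn:cocycle}, we see that $t$ is symmetric. Also, a factor in $\Sym H^2$ can be moved from one argument of $t$ to another.

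By Proposition \ref{prop:vanishing}, $t$ vanishes when all three arguments are $\Gamma$-invariant. If none of the three characters is trivial, we move all factors in $\Sym H^2$ to the last argument and get a multiple of one of the numbers $(a)$. If exactly one is trivial, we are reduced to $t(a',\theta_\chi,\theta_{\chi^{-1}})$ with $a'\in H^\Gamma$. Here either $\deg a'=4$, or $n=3$ and $\deg a'=8$. In the latter case $a'=h^2a$ by the hard Lefschetz theorem. This gives the forms $(b)$.
\end{proof}

\subsection{Cycle side}
We use the following theorems on a projective variety $X$ of $\Kum^n$-type.
\begin{enumerate}[(C1)]
\item The Abel--Jacobi map of codimension $2$ cycles onto the third intermediate Jacobian is surjective \cite{Ma}. Thus $H^3$ is the image of the $H^1$ of a curve under an algebraic correspondence.
\item The Lefschetz standard conjecture holds for $X$, so $\Lambda_h$ is algebraic. This is proved in \cite{Fo} when $N$ is prime. For $n=3$, the Hodge conjecture holds for all powers of $X$ \cite{FF1}.
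\item The Hodge conjecture holds for $X$, by \cite{FF2} when $n$ is even and by \cite{FF1} when $n=3$.
\end{enumerate}

\begin{lemma}\label{lemma:coniveau}
The space $Q:=(H^4)^\Gamma/\Sym^2H^2$ is spanned by classes supported on a divisor of $X$.
\end{lemma}
\begin{proof}
Let $Q'\subset Q$ be the image of $\Lambda_h(H^3\cdot H^3)$. By (C1) and (C2), the space $\Lambda_h(H^3\cdot H^3)$ lies in the image of $H^2(C\times C)$, for some curve $C$, under a cycle of codimension $3$ in $C\times C\times X$. This cycle has dimension $2n-1$, so these classes are supported on a divisor. By (C3) and the semisimplicity of polarizable Hodge structures, it remains to show that $Q/Q'$ has type $(2,2)$. We show that $\so(h^\perp)$ acts trivially on it.

On $K_n(A)$, the space $Q$ is spanned by the restrictions of the eight classes $P_m(\gamma)$ of degree $4$. So the $\so(H^2)$-module $Q$ has dimension at most $8$. It is not the spin representation, on which $p-q$ is odd. Hence it is the sum of a trivial module and at most one copy of $H^2$. If there is no such copy we are done. Otherwise, let $\mathrm{pr}\colon Q\to H^2$ be the projection, and consider the equivariant map
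\[
\beta\colon \wedge^2H^3\otimes\g_{-2}\to H^2,\qquad (y\wedge y')\otimes\lambda\mapsto \mathrm{pr}\,\lambda(yy').
\]

We claim that $\beta\neq0$. This depends only on the ring $H^\Gamma$, so we check it on $K_n(A)$. Under \eqref{eqn:Hilb}, the operator $\Lambda$ is the sum of an element $\lambda\in\g_{-2}$ and a multiple of $\Lambda_A$. Hence the bracket of two classes of degree $3$ restricts on $K_n(A)$ to an element of $\lambda(H^3\cdot H^3)+\Sym^2H^2$. By \eqref{eqn:13}, this applies to $P_2(\bar\sigma)$. The restriction of $P_2(\bar\sigma)$ spans $Q^{1,3}$, which is a line in the summand $H^2$. This proves the claim.

For the spin representation of $\so_7$, we have $\wedge^2H^3\simeq H^2\oplus\so(H^2)$. There is no non-zero equivariant map $H^2\otimes H^2\to H^2$, and the only equivariant maps $\so(H^2)\otimes H^2\to H^2$ are the multiples of the action. Therefore $\mathrm{pr}(Q')=\so(H^2)\cdot h=h^\perp$. As $Q'$ is stable under $\so(h^\perp)$, the quotient $Q/Q'$ is a trivial module.
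\end{proof}

\subsection{The multiplicative decomposition}
By Lemma \ref{lemma:odd}, Proposition \ref{prop:reduction} applies to $\cA=R\pi_*\Q$. Fix the decomposition which it provides. By Lemma \ref{lemma:basechange}$(i)$, it suffices to show that $\mu_4$ vanishes after an \'etale base change $U'\to U$. We make such base changes without changing the notation, and we extend the coefficients to $\C$. By \eqref{eqn:T} and Lemma \ref{lemma:determined}, we have $T_4(a,b,c)=\int\mu_4(a,b)\,c$, and we must show that the components $(a)$ and $(b)$ of $T_4$ vanish.

By (C3), applied to a very general fibre, we may assume that each $\theta_\chi$ is the restriction of a linear combination of algebraic cycles on $\cX$. For a flat section $v$ of $\cH^i$, let $\tilde v\in H^i(\cX,\C)$ be its lift by the decomposition.

We claim that $\tilde\theta_\chi$ and $\tilde h$ are algebraic. The class $\theta_\chi$ lies in the lowest degree of the $\chi$-part of $\cA$, so it has only one lift in that part. This lift is the $\chi$-part of the given cycle. For $h$, write $\tilde h=c_1+\pi^*\beta$, where $c_1$ is the class of a $\Q$-divisor and $\beta\in H^2(U,\Q)$. Since $\mu_4$ is normalized, $\tilde h\,\tilde v=\widetilde{hv}$ for all $v$. In particular $\tilde h^{2n+1}=0$, whence
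\[
0=\pi_*(c_1^{2n+1})+(2n+1)\Big(\int h^{2n}\Big)\beta .
\]
The first term is the class of a divisor on $U$, so $\beta=0$ after shrinking. The claim follows.

The components $(a)$ are the classes
\[
\pi_*\big(\tilde\theta_\chi\,\tilde\theta_{\chi'}\,\tilde\theta_{\chi''}\,\tilde h^k\big)\in H^4(U,\C).
\]
They are algebraic, so they vanish after shrinking.

For the components $(b)$, consider the algebraic class
\[
\zeta:=\tilde\theta_\chi\,\tilde\theta_{\chi^{-1}}\,\tilde h^k-c\,\tilde h^{2n}\in H^{4n}(\cX,\C),
\]
where the constant $c$ is chosen so that $\zeta$ has degree zero on the fibres. Multiplication by $\zeta$, followed by the trace, is a morphism $z\colon\cA\to\C$. Its component on $\cH^s[-s]$ is
\[
T_s(-,\theta_\chi,h^k\theta_{\chi^{-1}})-c\,T_s(-,1,h^{2n}).
\]
This is zero for $s\leq3$. For $s=4$ the second term is zero, so the component $z_4\colon\cH^4[-4]\to\C$ is the class $(b)$.

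By Lemma \ref{lemma:coniveau}, after a further \'etale base change, there is a smooth projective family $\rho\colon\cD\to U$ of relative dimension $2n-1$ and a $U$-morphism $j\colon\cD\to\cX$ such that
\[
(\cH^4)^\Gamma\subset\Sym^2\cH^2+j_*R^2\rho_*\C .
\]
The class $j^*\zeta$ is algebraic of codimension $2n$, which exceeds the relative dimension of $\cD$. So it vanishes after shrinking. Choose a decomposition for $\rho$. By the projection formula, the composition
\[
R^2\rho_*\C[-4]\longrightarrow R\rho_*\C[-2]\xrightarrow{\ j_*\ }\cA\xrightarrow{\ z\ }\C
\]
is then zero. A morphism from $R^2\rho_*\C[-4]$ to $\cA$ has components only in the summands $\cH^s[-s]$ with $s\leq4$, and $z$ vanishes on those with $s\leq3$. Hence $z_4$ vanishes on $j_*R^2\rho_*\C$. It also vanishes on $\Sym^2\cH^2$, because $\mu_4$ is normalized. By semisimplicity, the components $(b)$ vanish.

Thus $\mu_4=0$, and Theorem \ref{thm:main} is proved. \hfill$\square$

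\end{document}
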